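\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Ball}{\mathrm{Ball}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}

\title{Robust $k$-Median and $k$-Means with Any Number of Outliers:\\
One-Sided Coresets and a Fixed-Parameter Approximation Scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

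\begin{document}
\maketitle

\begin{abstract}
We study $k$-median and $k$-means on $n$ points in $\R^d$ with $m$ outliers.
For every fixed $\eps$ and every dataset, we construct in polynomial time a weighted subset of size $(k/\eps)^{O(1/\eps^2)}$ whose approximate solutions are also approximate solutions of the input, with a loss of $1+\eps$.
The size is independent of $m$, $n$ and $d$.
For the stronger coresets that preserve the cost of every solution, such independence is impossible in general and was known only under assumptions on the data \cite{FHY}.
We also give a $(1+\eps)$-approximation in time $\big((k/\eps)^{O(k/\eps^2)}+m^{O(1/\eps)}\big)\poly(n,d)$ that violates neither $k$ nor $m$.
For each fixed $\eps$ this is fixed-parameter tractable in $k$ alone, whereas earlier schemes take time $m^{\Omega(k/\eps)}$ or time exponential in $m$.
Under the Exponential Time Hypothesis, the exponents $1/\eps^2$ in the size and $k/\eps^2$ in the time are optimal up to logarithmic factors, and the exponent of $m$ must be polynomial in $1/\eps$.
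In particular, robust $k$-means is strictly harder than vanilla $k$-means, whose exponent is $\tilde O(k/\eps)$.
The main tool is an exchange argument that replaces optimal clusters one at a time without losing a single inlier.
\end{abstract}

\tableofcontents

\section{Introduction}

The $k$-median and $k$-means objectives ask for $k$ centers that minimize the sum of distances, or of squared distances, from the data.
A few distant points can dominate either sum.
The usual remedy, due to \cite{CKMN}, lets the solution discard a prescribed number of points.

\paragraph{Robust clustering.}
Let $P\subset\R^d$ be a multiset of $n$ points and let $1\le m<n$.
Robust $(k,z)$-clustering asks for a set $C\subset\R^d$ of at most $k$ centers that minimizes
\[
\cost_z^{(m)}(P,C):=\min_{L\subset P:\,|L|=m}\ \sum_{p\in P\setminus L}\dist(p,C)^z .
\]
We denote the minimum by $\OPT$ and consider $z\in[1,2]$, which includes $k$-median ($z=1$) and $k$-means ($z=2$).
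The vanilla problems ($m=0$) have $(1+\eps)$-approximations in time $f(k,\eps)\poly(n,d)$ \cite{KSS,FMS}.
With outliers, the known schemes take time $((k+m)/\eps)^{O(k/\eps)}\poly(n,d)$ or more \cite{FZHXW,ZHF}, or are exponential in $m$ \cite{AISX}.
When a constant fraction of the data is noise, these bounds are no better than $n^{O(k/\eps)}$.

\paragraph{Coreset.}
A coreset is a small weighted subset that can stand in for $P$.
A \emph{strong} coreset preserves the cost of every $C$ within a factor $1\pm\eps$.
Strong coresets of size $O(m)+\poly(k/\eps)$ exist \cite{HJLW}, and their worst-case size is now known up to logarithmic factors \cite{HLW}.
Fang, Huang and Yang \cite{FHY} removed the term $O(m)$ for the geometric median ($k=z=1$) when $n\ge 4m$.
For general $k$ they removed it under two assumptions: each cluster of a reference solution has at least $4m$ points, and no inlier is much farther from its center than the average inlier.

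Some assumption is needed for strong coresets, even if $k=2$ and $n\ge4m$.
Place $n-m-1$ points at the origin and $m+1$ distinct points elsewhere.
The centers $\{0,p\}$ have cost zero exactly when $p$ is one of the latter points, so a strong coreset contains all of them.
An optimization algorithm, however, needs only one of these $m+1$ equally good solutions.
This leads to two questions.

\begin{quote}
\textit{Can every dataset be reduced efficiently to a size independent of $m$, so that solving the reduced instance solves the original one?}

\textit{Is there an approximation scheme in which the exponent of $n$ depends on neither $k$ nor $m$?}
\end{quote}

\subsection{Our contributions}

We answer both questions positively; Table~\ref{tab} gives a summary.
A \emph{one-sided} $\eps$-coreset never underestimates the cost of a solution, and does not overestimate the optimum, by more than a factor $1+\eps$ (Definition~\ref{def:coreset}).
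Hence every $\lambda$-approximate solution of the coreset is a $(1+\eps)^2\lambda$-approximate solution of $P$.
Throughout, $\eps\in(0,1/2)$, and algorithms succeed with probability at least $2/3$ unless we say otherwise.

\begin{theorem}[One-sided coreset for every dataset]\label{thm:coreset}
Let $z\in[1,2]$.
There is a randomized algorithm that, given any $P\subset\R^d$ and any $k,m,\eps$, outputs a one-sided $\eps$-coreset for robust $(k,z)$-clustering of size $(k/\eps)^{O(1/\eps^2)}$.
It runs in time $(k/\eps)^{O(1/\eps^2)}\,m^{O(1/\eps)}\,\poly(n,d)$.
\end{theorem}

\noindent
For fixed $\eps$ the size is polynomial in $k$, and the time is polynomial even when $k$ is part of the input.
The time bound is essential to the statement: a small one-sided coreset is easy to build from a near-optimal solution, but finding such a solution is NP-hard for small $\eps$ \cite{ACKS}.
In the terminology of \cite{LPRS}, the theorem gives a polynomial-size approximate kernelization scheme, with size measured in weighted points.
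Compared with \cite{FHY}, it makes no assumption on the data.
In return, its guarantee is one-sided, its size is exponential in $1/\eps^2$, and its construction is slower.
The example above forces the first concession, and Theorem~\ref{thm:lower} forces the second.

\begin{theorem}[Approximation scheme]\label{thm:scheme}
For $z\in[1,2]$, robust $(k,z)$-clustering in $\R^d$ has a randomized $(1+\eps)$-approximation algorithm with running time
\[
\big((k/\eps)^{O(k/\eps^2)}+m^{O(1/\eps)}\big)\cdot\poly(n,d).
\]
It opens at most $k$ centers and discards exactly $m$ points.
\end{theorem}

\noindent
To our knowledge, this is the first approximation scheme for the problem in high dimension that is fixed-parameter tractable in $k$ for arbitrary $m$.
Both theorems follow from a statement about a finite set $F$ of allowed centers, which we call facilities.
Write $\OPT_F$ for the optimum over $C\subseteq F$.

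\begin{theorem}[Reducing the facility set]\label{thm:facility}
Let $P$ and $F$ be finite subsets of a Hilbert space, given by their pairwise distances, and let $z=2$.
In time $(k/\eps)^{O(1/\eps^2)}\poly(n,|F|)$ one can compute $F'\subseteq F$ of size $(k/\eps)^{O(1/\eps^2)}$ such that $\OPT_{F'}\le(1+\eps)\OPT_F$ with probability at least $0.95$.
\end{theorem}

\noindent
Thus, with explicit facilities, a $(1+\eps)$-approximation takes time $(k/\eps)^{O(k/\eps^2)}\poly(n,|F|)$ for every $m$.
By Fact~\ref{fact:embed}, this covers all costs $\|x-y\|_p^z$ with $1\le z\le p\le2$, such as robust $k$-median in $\ell_1$ or in Hamming space.

Our lower bounds assume the Exponential Time Hypothesis (ETH) for randomized algorithms.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $z\in[1,2]$ and assume ETH.
There is a constant $\zeta$ such that, for every constant $\beta\ge1$, the following hold even on instances with $\eps=\Theta(k^{-1/(2\beta+2)})$.
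\begin{enumerate}
\item[(a)] No $(1+\eps)$-approximation algorithm runs in time $2^{k\eps^{-2}/\log^\zeta(k/\eps)}\cdot(nd)^{\eps^{-\beta}}$.
\item[(b)] No algorithm with running time $(nd)^{\eps^{-\beta}}$ outputs one-sided $\eps$-coresets of size at most $2^{\eps^{-2}/\log^\zeta(k/\eps)}$.
\end{enumerate}
Moreover, for $k=1$:
\begin{enumerate}
\item[(c)] No $(1+\eps)$-approximation algorithm runs in time $f(\eps)\cdot(nd)^{o(\eps^{-1/8})}$, for any computable $f$.
\end{enumerate}
\end{theorem}

\noindent
Parts (a) and (b) match the exponents of Theorems~\ref{thm:scheme} and~\ref{thm:coreset} up to factors polylogarithmic in $k/\eps$.
Vanilla $k$-means can be approximated in time $2^{\tilde O(k/\eps)}\poly(n,d)$ \cite{FMS}, so (a) separates the robust problem from the vanilla one.
Part (c) shows that the term $m^{O(1/\eps)}$ cannot be replaced by a fixed polynomial.
It does not determine the right power of $1/\eps$ in that term.

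\begin{table}[t]
\centering\small
\caption{Robust clustering in $\R^d$. Running times omit $\poly(n,d)$ factors, and $\tilde\Omega$ hides factors polylogarithmic in $k/\eps$.}
\label{tab}
\medskip
\begin{tabular}{lll}
\toprule
 & Prior results & Our results\\
\midrule
Coreset size & $O(m)+\poly(k/\eps)$, strong \cite{HJLW,HLW} & $(k/\eps)^{O(1/\eps^2)}$, one-sided, all data\\
 & $\poly(k/\eps)$, strong, restricted data \cite{FHY} & $2^{\tilde\Omega(1/\eps^2)}$ (Theorem~\ref{thm:lower}(b))\\
\midrule
Time for $1+\eps$ & $((k+m)/\eps)^{O(k/\eps)}$, $z=2$ \cite{ZHF} & $(k/\eps)^{O(k/\eps^2)}+m^{O(1/\eps)}$\\
 & $((k+m)/\eps)^{\poly(k/\eps)}$ \cite{FZHXW} & $2^{\tilde\Omega(k/\eps^2)}$ (Theorem~\ref{thm:lower}(a))\\
 & $((k+m)/\eps)^{O(m)}\cdot$ vanilla time \cite{AISX} & \\
\bottomrule
\end{tabular}
\end{table}

\subsection{Technical overview}

We outline the proof of Theorem~\ref{thm:facility}.

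\paragraph{Why sampling is not enough.}
Vanilla schemes sample a few points from each optimal cluster and guess which samples belong together \cite{KSS,BJK}.
With outliers, an optimal cluster may be a vanishing fraction of the data and of the cost of any reference solution, so a small sample misses it.
We therefore do not try to find an optimal cluster $X$.
We look for a substitute that has at least as many points, has almost the same cost, and avoids the other $k-1$ clusters.

\paragraph{First attempt.}
Guess a bound $b$ on the cost of $X$, and repeatedly remove a largest cluster of cost at most $b$.
If many disjoint clusters are removed before $X$ is touched, one of them should nearly avoid the rest of the solution.
There are two obstacles.
The removed clusters may take parts of $X$, after which later clusters are too small.
Also, nearly avoiding the other clusters does not suffice, since replacing one missing inlier may be arbitrarily expensive.

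\paragraph{Key approach.}
Let $U$ be the set of points removed so far.
We maintain an estimate $g(f)$ of the cost of serving $X\cap U$ from a facility $f$.
In each round we pick $f$ and a largest set $Z$ outside $U$ such that $g(f)$ plus the cost of $Z$ is at most about $b$.
The set $X\setminus U$ is always feasible, so $(X\cap U)\cup Z$ is at least as large as $X$ in \emph{every} round.
The algorithm does not know $X$, so it builds $g$ from random guesses.
Squared distances are inner products of lifted vectors, and the error of $g$ is a Hilbert-space martingale.
As a result, $O(1/\eps^2)$ correctly guessed samples suffice over all $\poly(k/\eps)$ rounds together.

\paragraph{Keeping every inlier.}
Let $\tau$ be about the largest inlier distance in an optimal solution.
A first exchange, which loses nothing, moves every cluster to within $O(\tau)$ of one of $\poly(k/\eps)$ known facilities.
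From then on, a missing inlier can be restored from $X$ itself at cost $O(\tau^2)$.
Only $O(\OPT_F/\tau^2)$ inliers are at distance $\Omega(\tau)$ from their centers, and most rounds pick very few of them.
All other inliers lie in $k$ small balls.
Whenever a round picks many points from a small ball, we remove the whole ball, so each ball spoils at most one round.

\subsection{Other related work}

\paragraph{Coresets for robust clustering.}
The bound of \cite{HJLW} was improved in \cite{HLLW,JL}, among others, before the near-tight result of \cite{HLW}.
Coresets that preserve only good solutions were used for vanilla $k$-means in \cite{FMS}.

\paragraph{Approximation and hardness.}
Constant-factor algorithms for general metrics are given in \cite{KLS}.
In doubling metrics, local search gives a $(1+\eps)$-approximation with $(1+\eps)k$ centers \cite{FKRS}.
Shenmaier \cite{She} proved that the robust geometric median is NP-hard in high dimension; Theorem~\ref{thm:lower}(c) is a parameterized approximation counterpart.
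For vanilla $k$-means and $k$-median, \cite{KM} gives conditional lower bounds with exponent close to $k/\eps$.

\paragraph{Sources of the techniques.}
Replacing a hidden set by one of many disjoint alternatives is the idea behind sunflowers and representative families \cite{Mon}.
Guessing how an optimal set meets the part explored so far appears in the coverage algorithm of \cite{BKL}.
Simulating samples near a known center by the center itself comes from \cite{BJK}.
We also use the sampling lemma of \cite{IKI}, the rings of \cite{Chen}, and a reduction from coverage in the style of \cite{GK}.

\section{Preliminaries}

Copies of a point in a multiset are distinct elements, balls are closed, and center sets have between $1$ and $k$ elements.
Running times count arithmetic operations on reals, including powers.
For a set $S$ with weights $w$ and a real number $0\le t\le w(S)$, let $\cost_z^{(t)}(S,C)$ be the minimum of $\sum_p w'(p)\dist(p,C)^z$ over all $0\le w'\le w$ with $w'(S)=w(S)-t$.
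We omit $t$ when $t=0$ and omit $z$ when $z=2$.

\begin{definition}[One-sided coreset]\label{def:coreset}
A weighted subset $S\subseteq P$ with an outlier count $m'\le m$ is a one-sided $\eps$-coreset if
\begin{enumerate}
\item $\cost_z^{(m)}(P,C)\le(1+\eps)\,\cost_z^{(m')}(S,C)$ for every center set $C$, and
\item $\min_C\cost_z^{(m')}(S,C)\le(1+\eps)\,\OPT$.
\end{enumerate}
\end{definition}

\noindent
Our algorithms use the following known results.

\begin{fact}[\cite{Sch}]\label{fact:embed}
For $1\le z\le p\le 2$ there is a map $\varphi$ from $\R^d$ to a Hilbert space $\calH$ with $\|\varphi(x)-\varphi(y)\|^2=\|x-y\|_p^z$ for all $x,y$.
\end{fact}

\begin{fact}[\cite{KLS,JV}]\label{fact:approx}
(i) Robust $k$-means with a finite facility set in a metric space has a polynomial-time $O(1)$-approximation algorithm with success probability $0.99$.
(ii) A deterministic polynomial-time algorithm $\calA$, given the distances in a finite $W\subset\calH$, returns $\calA(W)\subseteq W$ of size at most $k$ with $\cost(W,\calA(W))=O(\min_{C\subset\calH}\cost(W,C))$.
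\end{fact}

\begin{fact}[\cite{HJLW,HLW}]\label{fact:strong}
For every $m\ge0$, one can compute in polynomial time a weighted subset $S_0\subseteq P\subset\R^d$ of size $O(m)+\poly(k/\eps)$ such that, with probability at least $0.9$, $\cost_z^{(m)}(S_0,C)\in(1\pm\eps)\cost_z^{(m)}(P,C)$ for all $C$.
\end{fact}

\noindent
In Sections~\ref{sec:facility} and~\ref{sec:euclid} we assume that $\eps$ is below a small absolute constant and prove guarantees of the form $1+O(\eps)$.
The theorems follow by rescaling $\eps$.

\section{Reducing the facility set}\label{sec:facility}

In this section $P,F\subset\calH$ and $z=2$.
By Fact~\ref{fact:approx}(i), we compute a solution of cost $\Lambda$ with $\OPT_F\le\Lambda=O(\OPT_F)$.
If $\Lambda=0$ we return its centers, so assume $\Lambda>0$.

\paragraph{Stars and budgets.}
A \emph{star} is a pair $(c,X)$ with $c\in F$ and $X\subseteq P$.
Its cost is $\cost(X,c)$.
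A \emph{star solution} is a family of at most $k$ stars whose sets are disjoint and have total size at least $n-m$.
The robust cost of its centers is at most the sum of the costs of its stars.
Let $\calB$ be the set of positive multiples of $\eps\Lambda/k$ that are at most $2\Lambda$.
We call them \emph{budgets}.
Note that $\Lambda/b\le k/\eps$ for each $b\in\calB$.

\paragraph{Tame sets.}
Fix a constant $\alpha$ such that $\cost(W,\calA(W))\le\alpha\Lambda$ whenever $W$ can be served by $k$ centers at cost at most $4\Lambda$.
Call $W\subseteq P$ \emph{tame} if it is empty or $\cost(W,\calA(W))\le\alpha\Lambda$.
This can be tested in polynomial time.

For a nonempty tame $W$ and $\rho>0$, let $W_\rho:=\{p\in W:\dist(p,\calA(W))>\rho\}$.
Let $\sigma_{W,\rho}$ fix the points of $W_\rho$ and send every other point of $W$ to a nearest point of $\calA(W)$.
It moves each point by at most $\rho$.
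Let $\calD_{W,\rho}$ be the equal mixture of the uniform distributions on $\calA(W)$ and on $W_\rho$, or just the former if $W_\rho=\emptyset$.

\begin{claim}[Sampling from a tame set]\label{claim:sampler}
Let $\nu$ be a measure on $W$ with total mass at most $1$ and with mass at most $1/x$ on each point.
Then, for every $y\in W$,
\[
\nu(\sigma_{W,\rho}^{-1}(y))\le\Big(2k+\frac{2\alpha\Lambda}{\rho^2x}\Big)\calD_{W,\rho}(y).
\]
\end{claim}
\begin{proof}
If $y\in\calA(W)$, then $\calD_{W,\rho}(y)\ge1/(2k)$.
If $y\in W_\rho$, the left side is at most $1/x$, and $|W_\rho|\le\alpha\Lambda/\rho^2$ gives $\calD_{W,\rho}(y)\ge\rho^2/(2\alpha\Lambda)$.
For any other $y$ the left side is zero.
\end{proof}

\paragraph{Fixing the scale.}
Let $C^\star\subseteq F$ be optimal, and let $\tau^\star$ be the largest distance from an inlier to $C^\star$.
Since $\OPT_F/n\le(\tau^\star)^2\le\Lambda$, one of $O(\log n)$ values $\tau=2^{-j}\sqrt\Lambda$ satisfies $\tau/2<\tau^\star\le\tau$.
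We run the algorithm for each of these values, after rescaling distances (and $\Lambda$ with them) so that $\tau=10$.
The correctness analysis concerns the right value, for which $5<\tau^\star\le10$.

Let $H(f):=P\cap\Ball(f,5)$.
We delete from $F$ every $f$ for which $H(f)$ is not tame.
For $c\in C^\star$, all points of $H(c)$ are inliers, so $c$ is not deleted.
From now on, $H(f)$ is tame for all $f\in F$.

\paragraph{The algorithm.}
For a sufficiently large absolute constant $K_0$, set
\[
\eta:=\eps/K_0,\qquad T:=\lceil\eta^{-2}\rceil,\qquad L:=k+\lceil4k/\eps^2\rceil,\qquad \gamma:=\eta/L .
\]
Algorithm~\ref{alg:main} first finds a few coarse locations and then runs Algorithm~\ref{alg:explore} around them many times.
A \emph{cold} run starts with no points removed.
A \emph{warm} run starts with a ball removed, and is used when a cold run has come close to the hidden center.
Ties are broken by a fixed rule.
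Each maximization is carried out by trying all facilities and taking points in order of distance.
The function $g_0$ can be evaluated from distances alone, since the mean $\bar y$ of $y_1,\dots,y_T$ satisfies $\|f-\bar y\|^2=\frac1T\sum_t\|f-y_t\|^2-\frac1{2T^2}\sum_{t,t'}\|y_t-y_{t'}\|^2$.

\begin{algorithm}[t]
\caption{Facility reduction at one scale}\label{alg:main}
\begin{algorithmic}[1]
\STATE For each $b\in\calB$ and $j=1,\dots,k$, choose a star $(a_j,Y_j)$ with $|Y_j|$ maximum subject to $Y_j\subseteq\Ball(a_j,10)$, $\cost(Y_j,a_j)\le b$, and $\|a_j-a_i\|>40$ for all $i<j$. Move to the next $b$ if no such star exists. Let $F_0$ be the set of all chosen centers.
\STATE Let $r:=\lceil\pi^{-1}\ln(200k)\rceil$, with $\pi$ from Lemma~\ref{lem:faithful}.
\STATE For each $(a,b)\in F_0\times\calB$, make $r$ independent cold runs of $\textsc{Explore}(a,b)$. Let $F_1$ be the union of their outputs.
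\STATE For each $(a,b)\in F_1\times\calB$, make $r$ independent warm runs of $\textsc{Explore}(a,b)$. Let $F_2$ be the union of their outputs.
\STATE Return $F_1\cup F_2$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\textsc{Explore}(a,b)$}\label{alg:explore}
\begin{algorithmic}[1]
\STATE Let $F_a:=F\cap\Ball(a,40)$ and $P_a:=P\cap\Ball(a,50)$.
\STATE \emph{Cold run:} set $U_0:=\emptyset$ and $g_0:=0$.
\STATE \emph{Warm run:} set $U_0:=H(a)$. Draw $\hat x$ uniformly from $\{0\}\cup\{(1+\eta)^j:0\le j\le\lceil\log_{1+\eta}n\rceil\}$, and $\hat v$ uniformly from the multiples of $\eta b$ in $[0,b]$. If $\hat x=0$ or $U_0=\emptyset$, set $g_0:=0$. Otherwise let $\rho:=\eta\sqrt{b/\hat x}$, draw $y_1,\dots,y_T$ independently from $\calD_{U_0,\rho}$, and set $g_0(f):=\hat v+\hat x\|f-\bar y\|^2$.
\FOR{$\ell=1,\dots,L$}
\STATE Choose $f_\ell\in F_a$ and $Z_\ell\subseteq P_a\setminus U_{\ell-1}$ with $|Z_\ell|$ maximum subject to $g_{\ell-1}(f_\ell)+\cost(Z_\ell,f_\ell)\le(1+2\eps)b$. Exit the loop if no such pair exists.
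\STATE Call $f\in F$ \emph{heavy} in round $\ell$ if $|Z_\ell\cap\Ball(f,1)|\ge\gamma b$. Start with $D_\ell:=\{f_\ell\}$, and while some heavy facility is at distance more than $2$ from $D_\ell$, add one such facility.
\STATE Set $U_\ell:=U_{\ell-1}\cup Z_\ell\cup\bigcup_{f\in D_\ell}(P\cap\Ball(f,3))$. The \emph{pieces} of round $\ell$ are the nonempty sets among $Z_\ell$ and $H(f)$, $f\in D_\ell$.
\STATE Make $T$ independent \emph{trials}. With probability $1/L$, a trial picks a uniformly random piece $W$, if there is one, and returns $y\sim\calD_{W,\eta}$. Otherwise it returns nothing.
\STATE Set $g_\ell(f):=g_{\ell-1}(f)+\frac bT\sum_y\|y-f\|^2$, summing over the points returned in this round.
\ENDFOR
\STATE Output $\bigcup_\ell D_\ell$.
\end{algorithmic}
\end{algorithm}

Every run of \textsc{Explore} has the following properties.
\begin{enumerate}
\item[(P1)] The sets $Z_\ell$ are disjoint, and every piece is tame.
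Indeed $g_{\ell-1}\ge0$, so $\cost(Z_\ell,f_\ell)\le2b\le4\Lambda$.
\item[(P2)] $|D_\ell|\le1+2/\gamma$.
The unit balls around the facilities of $D_\ell\setminus\{f_\ell\}$ are disjoint, and each contains at least $\gamma b$ points of $Z_\ell$ at distance more than $1$ from $f_\ell$.
\item[(P3)] Each facility is heavy in at most one round.
If $f$ is heavy in round $\ell$, then $\dist(f,D_\ell)\le2$, and so $P\cap\Ball(f,1)\subseteq U_\ell$.
\end{enumerate}

\noindent
The analysis consists of three lemmas, proved in Sections~\ref{sec:local}--\ref{sec:faithful}.
For $b\in\calB$, call $(c,X)$ a \emph{$b$-star} if $X\subseteq\Ball(c,10)$ and $\cost(X,c)\le b$.

\begin{lemma}[Localization]\label{lem:local}
There are budgets $b_i$ with $\sum_ib_i\le\OPT_F+\eps\Lambda$ and a star solution consisting of $b_i$-stars $(c_i,X_i)$ such that $\dist(c_i,F_0)\le40$ for all $i$.
\end{lemma}

\begin{definition}[Faithful run]
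A run of $\textsc{Explore}(a,b)$ is faithful to a $b$-star $(c,X)$ if $c\in F_a$ and every function $g_\ell$ computed in the run satisfies
\begin{equation}\label{eq:faithful}
|g_\ell(f)-\cost(X\cap U_\ell,f)|\le\eps\big(b+\cost(X\cap U_\ell,f)\big)\qquad\text{for all }f\in F_a .
\end{equation}
\end{definition}

\noindent
Faithfulness does not refer to the other stars of a solution.
This is what allows us to exchange the stars one after another.

\begin{lemma}[Exchange]\label{lem:exchange}
Suppose that a run is faithful to a $b$-star $(c,X)$.
In any star solution of cost at most $4\Lambda$ that contains $(c,X)$, this star can be replaced by a star of cost at most $(1+O(\eps))b$ whose center is output by the run, so that the result is again a star solution.
\end{lemma}

\begin{lemma}[Probability of a faithful run]\label{lem:faithful}
There is an explicit $\pi\ge(k/\eps)^{-O(1/\eps^2)}/\log n$ such that the following hold for every $b$-star $(c,X)$ and every $a\in F$.
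\begin{enumerate}
\item[(i)] If $\|a-c\|\le40$, then with probability at least $\pi$ a cold run of $\textsc{Explore}(a,b)$ is faithful to $(c,X)$ or outputs a facility within distance $4$ of $c$.
\item[(ii)] If $\|a-c\|\le4$, then with probability at least $\pi$ a warm run of $\textsc{Explore}(a,b)$ is faithful to $(c,X)$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:facility}}

Consider the right scale and the stars $(c_i,X_i)$ of Lemma~\ref{lem:local}.
They are fixed before any run is made.
For each $i$, some $a\in F_0$ is within distance $40$ of $c_i$.
By Lemma~\ref{lem:faithful}(i), except with probability $1/(200k)$, some cold run is faithful to $(c_i,X_i)$ or $F_1$ has a facility within distance $4$ of $c_i$.
In the second case, Lemma~\ref{lem:faithful}(ii) gives a faithful warm run, except with probability $1/(200k)$.
So with probability at least $0.99$, every star has a faithful run.

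Apply Lemma~\ref{lem:exchange} to the stars in turn.
Each application changes only one star, and the total cost is always at most $(1+O(\eps))\sum_ib_i\le4\Lambda$.
The final star solution has its centers in $F_1\cup F_2$ and cost at most $(1+O(\eps))\OPT_F$.

Let $F''$ be the union of the outputs over all scales.
We have $|F_0|\le k|\calB|\le2k^2/\eps$, and by (P2) each run outputs $\poly(k/\eps)$ facilities.
Hence $|F''|$ and the number of runs are at most $(k/\eps)^{O(1/\eps^2)}\log^3n$.
Each run takes time $\poly(n,|F|,k/\eps)$.

It remains to remove the factor $\log^3n$.
If $\log n\le(k/\eps)^3$, this factor is absorbed and we return $F'=F''$.
Otherwise the number of center sets in $F''$ is
\begin{equation}\label{eq:large}
2^{O(k\eps^{-2}\log(k/\eps)+k\log\log n)}=n^{O(1)},
\end{equation}
and we return the best of them as $F'$. \qed

\subsection{Proof of Lemma~\ref{lem:local}: Localization}\label{sec:local}

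Assign the inliers of $C^\star$ to their nearest centers.
This gives a star solution with stars $(c_i,X_i)$ and $X_i\subseteq\Ball(c_i,10)$.
Let $b_i$ be the smallest budget that is at least $\cost(X_i,c_i)$.
Then $\sum_ib_i\le\OPT_F+\eps\Lambda$.

Suppose that $\dist(c_i,F_0)>40$.
Then $(c_i,X_i)$ was feasible at every step of Line~1 of Algorithm~\ref{alg:main} for the budget $b_i$.
So $k$ stars $(a_j,Y_j)$ were chosen for this budget, and each has $|Y_j|\ge|X_i|$.
If another set $X_{i'}$ meets $Y_j$, then $\|c_{i'}-a_j\|\le20$.
The centers $a_j$ are more than $40$ apart, so each of the at most $k-1$ other sets meets at most one $Y_j$.
Some $Y_j$ therefore meets none of them, and we replace $(c_i,X_i)$ by the $b_i$-star $(a_j,Y_j)$.
Repeating this for each $i$ proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:exchange}: Exchanging one star}

Since $c\in F_a$, we have $X\subseteq P_a$.
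By \eqref{eq:faithful}, in every round $\ell$,
\[
g_{\ell-1}(c)+\cost(X\setminus U_{\ell-1},c)\le\cost(X,c)+2\eps b\le(1+2\eps)b .
\]
So $(c,X\setminus U_{\ell-1})$ is feasible in Line~5.
It follows that all $L$ rounds are completed, and that the disjoint union $V_\ell:=(X\cap U_{\ell-1})\cup Z_\ell$ has $|V_\ell|\ge|X|$.
Applying \eqref{eq:faithful} at $f_\ell$ gives
\begin{equation}\label{eq:V}
(1-\eps)\cost(V_\ell,f_\ell)\le g_{\ell-1}(f_\ell)+\eps b+\cost(Z_\ell,f_\ell)\le(1+3\eps)b .
\end{equation}

Let $B$ be the union of the sets of the other stars.
Let $B'\subseteq B$ consist of the points at distance more than $1$ from the center of their star, so that $|B'|\le4\Lambda$.
By (P3), there are at least $L-k\ge4k/\eps^2$ rounds in which none of the other centers is heavy.
In each of them, $|Z_\ell\cap(B\setminus B')|\le k\gamma b\le\eps b$.
The sets $Z_\ell$ are disjoint, so one of these rounds also has $|Z_\ell\cap B'|\le\eps^2\Lambda/k\le\eps b$.
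Fix this round.
As $X\cap B=\emptyset$, we have $|V_\ell\cap B|=|Z_\ell\cap B|\le2\eps b$.

Start with $X':=V_\ell\setminus B$, and add points of $X\setminus X'$ while $|X'|<|X|$.
At most $2\eps b$ points are added, and each is within distance $50+40=90$ of $f_\ell$.
The final set $X'$ avoids $B$ and has at least $|X|$ points.
By \eqref{eq:V},
\[
\cost(X',f_\ell)\le\frac{1+3\eps}{1-\eps}\,b+2\cdot90^2\eps b=(1+O(\eps))b .
\]
Finally, $f_\ell\in D_\ell$ is output by the run. \qed

\subsection{Proof of Lemma~\ref{lem:faithful}: Probability of a faithful run}\label{sec:faithful}

Define
\[
Q:=X\cap U_0,\qquad R:=X\setminus(U_0\cup\Ball(c,1)).
\]
Each point of $R$ contributes more than $1$ to $\cost(X,c)$, so $|R|\le b$.

The \emph{transcript} of a run lists the values drawn in Line~3 and the results of all trials.
It determines the run.
For a suitable absolute constant $K_1$, which does not depend on $K_0$, call a transcript \emph{good} if at most $10T$ trials return a point and every computed $g_\ell$ satisfies
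\begin{equation}\label{eq:good}
|g_\ell(f)-\cost(Q,f)-\cost(R\cap U_\ell,f)|\le K_1\eta\,\big(b+\cost(Q,f)\big)\qquad\text{for all }f\in F_a .
\end{equation}
We first analyze an ideal process that knows $X$, and then compare it with the real one.

\paragraph{Step 1: The ideal process.}
The ideal process follows Algorithm~\ref{alg:explore}, except that it draws the transcript as follows.
\begin{itemize}
\item In a warm run with $Q=\emptyset$, it takes $\hat x=\hat v=0$.
If $Q\ne\emptyset$, let $x:=|Q|$, let $\mu$ be the mean of $Q$, and let $v:=\cost(Q,\mu)\le b$.
The process takes admissible values $\hat x\in[x,(1+\eta)x]$ and $\hat v\in[v-\eta b,v]$.
It draws $q_1,\dots,q_T$ independently and uniformly from $Q$, and sets $y_t:=\sigma_{U_0,\rho}(q_t)$.
\item A trial in round $\ell$ selects at most one point.
Each $p\in R_\ell:=R\cap(U_\ell\setminus U_{\ell-1})$ is selected with probability $1/b$, which is possible because $|R|\le b$.
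If $p$ is selected, the trial returns $\sigma_{W,\eta}(p)$, where $W$ is the first piece of the round that contains $p$.
Such a piece exists by Line~7.
\end{itemize}

\paragraph{Step 2: The ideal transcript is good with probability at least $1/2$.}
Consider $g_0$ first.
If $Q=\emptyset$, then $g_0=0$ is exact.
Otherwise the mean $\bar q$ of the $q_t$ satisfies $\E\|\bar q-\mu\|^2=v/(xT)\le\eta^2b/x$.
So with probability at least $15/16$, we have $\|\bar q-\mu\|\le4\eta\sqrt{b/x}$, and then $\|\bar y-\mu\|\le5\eta\sqrt{b/x}$.
In this event, for every $f$,
\[
x\,\big|\|f-\bar y\|^2-\|f-\mu\|^2\big|\le10\eta\sqrt{bx}\,\|f-\mu\|+25\eta^2b=O(\eta)\big(b+x\|f-\mu\|^2\big).
\]
Since $\cost(Q,f)=v+x\|f-\mu\|^2$, the choice of $\hat x$ and $\hat v$ gives
\begin{equation}\label{eq:g0}
|g_0(f)-\cost(Q,f)|=O(\eta)\big(b+\cost(Q,f)\big).
\end{equation}

For the later rounds, take $a$ as the origin and define
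\[
\Phi(p):=(\|p\|^2,\,p,\,1),\qquad\Psi(f):=(1,\,-2f,\,\|f\|^2)
\]
in $\R\oplus\calH\oplus\R$.
Then $\|p-f\|^2=\langle\Phi(p),\Psi(f)\rangle$, and both vectors have norm $O(1)$ for $p\in X$ and $f\in F_a$.
Let
\[
M_\ell:=\frac bT\sum_{p\text{ selected in rounds}\le\ell}\Phi(p)\ -\sum_{p\in R\cap U_\ell}\Phi(p),
\]
where selections are counted with multiplicity and the sequence is frozen if the loop exits.
The set $R_\ell$ is determined before the trials of round $\ell$.
Hence $(M_\ell)$ is a martingale with $M_0=0$, and its $\ell$-th increment has conditional second moment at most
\[
T\cdot\frac{b^2}{T^2}\cdot\frac{|R_\ell|}{b}\cdot O(1)=O\Big(\frac{b\,|R_\ell|}{T}\Big).
\]
The sets $R_\ell$ are disjoint subsets of $R$, so $\E\|M_L\|^2=O(b^2/T)=O(\eta^2b^2)$.
By Doob's maximal inequality for the submartingale $\|M_\ell\|^2$, with probability at least $0.9$ we have $\|M_\ell\|=O(\eta b)$ for all $\ell$.

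The expected number of selections is at most $T|R|/b\le T$.
So with probability at least $0.9$ there are at most $10T$ of them.
Replacing a selected point $p$ by $\sigma_{W,\eta}(p)$ changes $\|p-f\|^2$ by $O(\eta)$.
When both events hold,
\[
|g_\ell(f)-g_0(f)-\cost(R\cap U_\ell,f)|\le|\langle M_\ell,\Psi(f)\rangle|+10T\cdot\frac bT\cdot O(\eta)=O(\eta b).
\]
Together with \eqref{eq:g0}, this proves \eqref{eq:good}.
The total failure probability is at most $1/16+0.2<1/2$.

\paragraph{Step 3: Comparison with the real process.}
Fix a good transcript of positive ideal probability.
We compare the real and ideal probabilities of each entry, given the earlier entries.
\begin{itemize}
\item The pair $(\hat x,\hat v)$ has real probability $\Omega(\eta^2/\log n)$.
\item For each $y_t$, apply Claim~\ref{claim:sampler} to the uniform distribution on $Q$.
Since $\rho^2x\ge\eta^2b/2$ and $\Lambda/b\le k/\eps$, the ratio of real to ideal probability is at least $1/\poly(k/\eps)$.
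\item Suppose a trial returns $y$.
Apply Claim~\ref{claim:sampler} with $x=b$ to each piece.
The ideal probability is at most $\big(2k+2\alpha\Lambda/(\eta^2b)\big)\sum_W\calD_{W,\eta}(y)$.
By (P2), the real probability is at least $\frac{1}{L(2+2/\gamma)}\sum_W\calD_{W,\eta}(y)$.
The ratio is again at least $1/\poly(k/\eps)$.
\item A trial that returns nothing has real probability at least $1-1/L$.
There are at most $LT$ such trials, and together they contribute a ratio of at least $4^{-T}$.
\end{itemize}
At most $11T$ entries are of the second or third kind.
Multiplying the ratios and summing over good transcripts shows that the real transcript is good with probability at least $\pi:=(k/\eps)^{-K_2T}/\log n$, for an absolute constant $K_2$.

\paragraph{Step 4: Good transcripts suffice.}
In case (ii), $P\cap\Ball(c,1)\subseteq H(a)=U_0$.
So $X\cap U_\ell$ is the disjoint union of $Q$ and $R\cap U_\ell$, and \eqref{eq:good} implies \eqref{eq:faithful} when $K_0\ge K_1$.

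In case (i), $Q=\emptyset$.
Suppose that no output facility is within distance $4$ of $c$.
Then the balls removed in Line~7 miss $\Ball(c,1)$.
Also $c$ is never heavy, since a heavy facility is within distance $2$ of $D_\ell$.
Therefore $|U_\ell\cap\Ball(c,1)|\le L\gamma b=\eta b$.
For $f\in F_a$, the costs $\cost(X\cap U_\ell,f)$ and $\cost(R\cap U_\ell,f)$ thus differ by at most $90^2\eta b$.
So \eqref{eq:good} implies \eqref{eq:faithful} when $K_0\ge K_1+90^2$. \qed

\section{Approximation scheme and coreset in $\R^d$}\label{sec:euclid}

We need two more lemmas, proved in Sections~\ref{sec:means} and~\ref{sec:rings}.
The first is due to \cite{IKI} for $z=2$.
The second adapts the ring sampling of \cite{Chen}.

\begin{lemma}[Means of few points]\label{lem:means}
Let $z\in[1,2]$, let $X\subset\R^d$ be a finite weighted set, and let $h\ge1$ be an integer.
The mean $c$ of some $h$ points of $X$, with repetition allowed, satisfies $\cost_z(X,c)\le(1+1/h)\min_{c'}\cost_z(X,c')$.
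\end{lemma}

\begin{lemma}[Sampling a set of small cost]\label{lem:rings}
Let $U,A\subset\calH$ satisfy $|U|\le n$ and $\cost(U,A)\le\Gamma$ with $\Gamma>0$, and let $\delta\in(0,1)$.
One can sample a weighted $S\subseteq U$ of total weight $|U|$ and size $\poly(|A|,k,1/\eps,1/\delta,\log n)$, in time polynomial in $n$ and this size bound, such that the following holds with probability at least $0.99$.
For all center sets $C\subset\calH$ and all $t\in[0,|U|]$,
\[
\cost^{(t)}(S,C)\le(1+\eps)\cost^{(t)}(U,C)+\delta\Gamma,
\]
and the same is true with $S$ and $U$ interchanged.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Compute $S_0$ by Fact~\ref{fact:strong}, and let $F$ consist of the means of all $\lceil1/\eps\rceil$-tuples from $S_0$.
Then $|F|\le(mk/\eps)^{O(1/\eps)}$.
Applying Lemma~\ref{lem:means} to each cluster of an optimal solution of $S_0$ shows that $\OPT_F\le(1+O(\eps))\OPT$ for $P$.

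By Fact~\ref{fact:embed}, the costs $\|p-c\|_2^z$ are squared distances in a Hilbert space.
So Theorem~\ref{thm:facility} gives a set $F'$ of size $(k/\eps)^{O(1/\eps^2)}$ that contains a center set $C^\circ$ with
\begin{equation}\label{eq:C0}
\cost_z^{(m)}(P,C^\circ)\le(1+\eps)\OPT_F\le(1+O(\eps))\OPT .
\end{equation}
This takes time $(k/\eps)^{O(1/\eps^2)}m^{O(1/\eps)}\poly(n,d)$.
We then evaluate all $(k/\eps)^{O(k/\eps^2)}$ center sets in $F'$ and return the best.
The stated time follows from $xy\le x^2+y^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coreset}]
Compute $F'$ as above, together with the estimate $\Lambda=\Theta(\OPT)$ of Section~\ref{sec:facility}.
Let $C^\circ$ be a best center set in $F'$.
Let $I$ be its set of inliers, with ties broken by a fixed order on $P$.

\paragraph{Case 1: $\Lambda=0$ or $\log n>(k/\eps)^3$.}
Here $C^\circ$ is found in polynomial time, by Fact~\ref{fact:approx}(i) or by \eqref{eq:large}.
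Apply Fact~\ref{fact:strong} to $I$ with no outliers, and output the result with $m'=0$.
We have $\cost_z^{(m)}(P,C)\le\cost_z(I,C)$ for all $C$, with equality at $C^\circ$.
With \eqref{eq:C0}, this gives both conditions of Definition~\ref{def:coreset} with error $O(\eps)$.

\paragraph{Case 2: $\Lambda>0$ and $\log n\le(k/\eps)^3$.}
We cannot afford to find $C^\circ$, but we can find a superset of $I$ of small cost.
Identify $\R^d$ with its image in $\calH$, so that all costs are squared distances.
For each $f\in F'$, sort $P$ by distance to $f$, breaking ties by the fixed order, and let $W_f$ be the longest tame prefix.
Set
\[
U:=\bigcup_{f\in F'}W_f,\qquad A:=\bigcup_{f\in F'}\calA(W_f),\qquad\Gamma:=\alpha|F'|\Lambda .
\]
Then $|A|\le k|F'|$ and $\cost(U,A)\le\Gamma$.

We claim that $I\subseteq U$.
Let $p\in I$, and let $f\in C^\circ$ be its nearest center.
If $q$ precedes $p$ in the list of $f$, then $\dist(q,C^\circ)\le\|q-f\|\le\|p-f\|=\dist(p,C^\circ)$.
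If equality holds throughout, $q$ comes first in the fixed order.
In either case $q\in I$.
So the prefix ending at $p$ lies in $I$ and is served by $C^\circ$ at cost at most $2\Lambda$.
It is therefore tame, and $p\in W_f$.

Let $m':=|U|-(n-m)$.
Since $I\subseteq U\subseteq P$, we have $0\le m'\le m$ and $\cost^{(m)}(P,C)\le\cost^{(m')}(U,C)$ for all $C$, with equality at $C^\circ$.
Apply Lemma~\ref{lem:rings} with $\delta=\eps/(\alpha|F'|)$.
The resulting set $S$ has size $\poly(|F'|,k/\eps)=(k/\eps)^{O(1/\eps^2)}$, and $\delta\Gamma=O(\eps)\OPT$.
For every $C\subset\R^d$,
\[
\cost^{(m)}(P,C)\le(1+\eps)\cost^{(m')}(S,C)+O(\eps)\OPT .
\]
As $\OPT\le\cost^{(m)}(P,C)$, the first condition of Definition~\ref{def:coreset} follows.
The second follows from \eqref{eq:C0} and $\cost^{(m')}(S,C^\circ)\le(1+\eps)\cost^{(m)}(P,C^\circ)+O(\eps)\OPT$.
In both cases the failure probabilities sum to less than $1/3$.
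\end{proof}

\subsection{Proof of Lemma~\ref{lem:means}: Means of few points}\label{sec:means}

For $\rho>0$, let $c_\rho$ minimize $\psi(c):=\sum_pw(p)(\|p-c\|^2+\rho^2)^{z/2}$.
Put $\omega_p:=w(p)(\|p-c_\rho\|^2+\rho^2)^{z/2-1}$ and $\omega:=\sum_p\omega_p$.
Stationarity gives $\sum_p\omega_p(p-c_\rho)=0$.
By concavity of $x\mapsto x^{z/2}$,
\[
\psi(c)\le\psi(c_\rho)+\frac z2\sum_p\omega_p\big(\|p-c\|^2-\|p-c_\rho\|^2\big)=\psi(c_\rho)+\frac z2\,\omega\,\|c-c_\rho\|^2 .
\]
Let $c$ be the mean of $h$ independent points drawn with probabilities $\omega_p/\omega$.
Then $\omega\,\E\|c-c_\rho\|^2=\frac1h\sum_p\omega_p\|p-c_\rho\|^2\le\psi(c_\rho)/h$.
So some outcome has $\cost_z(X,c)\le\psi(c)\le(1+1/h)\min\psi$.
There are finitely many outcomes, and we let $\rho\to0$. \qed

\subsection{Proof of Lemma~\ref{lem:rings}: Sampling a set of small cost}\label{sec:rings}

Let $r_0:=\sqrt{\Gamma/|U|}$.
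Group the points of $U$ by their nearest point $a\in A$ and by the least $j\ge0$ with $\|p-a\|\le2^jr_0$.
This gives $J=O(|A|\log n)$ rings $R\subseteq\Ball(a,r_R)$, where $r_R=2^jr_0$, and $\sum_R|R|\,r_R^2\le5\Gamma$.
From each ring take a multiset $S_R$ of $N$ independent uniform samples, each of weight $|R|/N$.
The robust cost of a union of rings is the minimum, over all ways to divide the outlier weight, of the sum of their robust costs.
It therefore suffices to prove the two inequalities for each $R$ and $S_R$, with additive error $\delta|R|r_R^2/5$.

Fix a ring, take $a$ as the origin, and write $r=r_R$.
If $\dist(a,C)\ge10r/\eps$, the values $\dist(p,C)^2$ for $p\in R$ are within a factor $1+\eps$ of each other, and both inequalities hold.

Otherwise let $\rho:=12r/\eps$.
Every $p\in R$ has $\dist(p,C)\le\rho$, and its nearest center lies in $\Ball(0,\rho)$.
By linear programming duality (as in \cite{HLW}), for $Y\in\{R,S_R\}$,
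\[
\cost^{(t)}(Y,C)=\max_{0\le u\le\rho^2}\Big(\sum_{p\in Y}w(p)\min\{u,\dist(p,C)^2\}-tu\Big).
\]
So it is enough that the sample approximates, within $\delta r^2/5$, the mean over $R$ of every function
\[
p\mapsto\min\{u,\|p-c_1\|^2,\dots,\|p-c_k\|^2\},\qquad0\le u\le\rho^2,\quad\|c_i\|\le\rho .
\]
For a class $\mathcal G$ of functions, let $\mathrm{Rad}(\mathcal G):=\E\sup_{g\in\mathcal G}\frac1N\sum_i\xi_ig(p_i)$, where the $p_i$ are the samples and the $\xi_i$ are independent random signs.
Expanding the square and using Cauchy--Schwarz shows that the class $\{\|\cdot-c\|^2:\|c\|\le\rho\}$ has $\mathrm{Rad}=O(\rho^2/\sqrt N)$.
The same holds for the constants $u$.
The identity $\min\{g,g'\}=\frac12(g+g')-\frac12|g-g'|$ and the contraction principle \cite{LT} show that $\mathrm{Rad}$ is subadditive under pointwise minima.
By symmetrization, the expected maximum error over our class is $O(k\rho^2/\sqrt N)$.
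For a suitable $N=O\big((kJ/(\delta\eps^2))^2\big)$, Markov's inequality bounds the failure probability of each ring by $1/(100J)$. \qed

\section{Lower bounds}

\subsection{Proof of Theorem~\ref{thm:lower}(a) and (b): The exponent $1/\eps^2$}

The PCP theorem of \cite{Din}, with the sparsification lemma \cite{IPZ} and the degree reduction of \cite{PY}, gives the following standard fact.

\begin{fact}\label{fact:pcp}
Under ETH there are constants $\delta,\zeta_0>0$ and $\Delta\ge1$ such that no algorithm with running time $2^{N/\log^{\zeta_0}N}$ solves the following problem.
Given a 3-CNF formula with $N$ variables, each in at most $\Delta$ clauses, distinguish the case that it is satisfiable from the case that every assignment violates at least $\delta N$ clauses.
\end{fact}

\noindent
Let $h:=\lceil N^{1/(\beta+2)}\rceil$.
After adding unused variables and halving $\delta$, we may assume that $h$ divides $N$.
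Let $E$ be the set of all variables and clauses, so $|E|\le(\Delta+1)N$.
A literal \emph{covers} its variable and the clauses that contain it.

If the formula is satisfiable, then $N$ literals cover $E$.
Conversely, suppose that at most $N$ literals leave $y_1$ variables and $y_2$ clauses uncovered, where $y_1+y_2<\delta N/\Delta$.
At most $y_1$ variables have both literals chosen.
Drop one literal of each such pair and set the uncovered variables arbitrarily.
The resulting assignment violates at most $y_2+\Delta y_1<\delta N$ clauses, so we are in the satisfiable case.

\paragraph{The instance.}
The outlier budget lets us offer many heavily populated locations, of which a solution must occupy $k$ and may discard the rest.
Set
\[
k:=\frac Nh,\qquad\theta:=\frac1{\sqrt{(\Delta+1)h}},\qquad\eps:=\frac{\delta\theta}{250\Delta(\Delta+1)},\qquad M:=\Big\lfloor\frac{20|E|}{\eps^2}\Big\rfloor+1 .
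\]
Take orthonormal vectors $e_u$ for $u\in E$ and $e_Y$ for every set $Y$ of $h$ literals.
Define
\[
q_Y:=\theta\sum_{u\text{ covered by }Y}e_u+\rho_Ye_Y,
\]
where $\rho_Y\ge\sqrt8$ is chosen so that $\|q_Y\|=3$.
Then $\|q_Y-q_{Y'}\|\ge4$ for $Y\ne Y'$.
Also $\|q_Y-e_u\|^2$ equals $10-2\theta$ if $Y$ covers $u$, and $10$ otherwise.
The dataset consists of the points $e_u$ and $M$ copies of each $q_Y$.
The number of inliers is $n-m:=kM+|E|$.
Let $V:=|E|(10-2\theta)^{z/2}\le10|E|$.
If the formula is satisfiable, splitting a satisfying assignment into $k$ sets of $h$ literals shows that $\OPT\le V$.

\begin{claim}\label{claim:sound}
If $\cost_z^{(m)}(P,C)\le(1+3\eps)V$, then $C$ consists of $k$ centers within distance $\eps$ of distinct points $q_{Y_1},\dots,q_{Y_k}$, and $Y_1\cup\dots\cup Y_k$ leaves fewer than $\delta N/\Delta$ elements of $E$ uncovered.
\end{claim}
\begin{proof}
At most $20|E|/\eps^z<M$ inliers are farther than $\eps$ from $C$.
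So more than $(k-1)M$ copies of points $q_Y$ are within distance $\eps$ of $C$.
A center is that close to at most one location $q_Y$, and the first assertion follows.

Let $C':=\{q_{Y_1},\dots,q_{Y_k}\}$.
At least $|E|$ inliers are not copies of points of $C'$.
Each such point $p$ has $\dist(p,C')\ge1$, and so $\dist(p,C)\ge(1-\eps)\dist(p,C')$.
Among all such points, the $|E|$ nearest to $C'$ are the $e_u$.
Moreover, $10^{z/2}-(10-2\theta)^{z/2}\ge\theta/4$.
If $y$ elements are uncovered, we obtain $(1-\eps)^2(V+y\theta/4)\le(1+3\eps)V$.
Hence $y\le24\eps V/\theta\le240(\Delta+1)N\eps/\theta<\delta N/\Delta$.
\end{proof}

The parameters satisfy $k/\eps^2=\Theta(N)$, $\log(k/\eps)=\Theta(\log N)$ and $\eps=\Theta(k^{-1/(2\beta+2)})$.
Since $\log(nd)=O(h\log N)$, the time to build the instance and the quantity $(nd)^{\eps^{-\beta}}$ are both $2^{O(\sqrt N\log N)}$.
Set $\zeta:=\zeta_0+1$.

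For (a), run the approximation algorithm and accept if its solution costs at most $(1+\eps)V$.
By Claim~\ref{claim:sound}, this distinguishes the two cases in time $2^{O(N/\log^\zeta N)}$, which contradicts Fact~\ref{fact:pcp}.

For (b), compute the coreset $S$.
Accept if some $k$ points $q_Y\in S$ leave fewer than $\delta N/\Delta$ elements uncovered.
Trying all $k$-subsets takes time $2^{O(N/\log^\zeta N)}$, and only satisfiable formulas are accepted.
Now suppose that the formula is satisfiable.
Let $C$ be optimal for the coreset.
By projection, we may take $C$ inside the convex hull of $S$.
Definition~\ref{def:coreset} gives $\cost_z^{(m)}(P,C)\le(1+\eps)^2V$, so Claim~\ref{claim:sound} applies.
The center near $q_{Y_i}$ has a positive $e_{Y_i}$-coordinate, and $q_{Y_i}$ is the only data location with that property.
So $q_{Y_i}\in S$ for all $i$, and we accept.
This again contradicts Fact~\ref{fact:pcp}. \qed

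\subsection{Proof of Theorem~\ref{thm:lower}(c): The exponent of $m$}

Under ETH, no algorithm decides whether a graph $G$ has a clique of size $q$ in time $f(q)|G|^{o(q)}$ \cite{CHKX}.
Assume $q\ge14$, and let $s:=q+\binom q2\ge100$ and $t:=1/(20s^2)$.
Using orthonormal vectors, create a point $e_u$ for each vertex $u$ and a point $t(e_u+e_{u'})+\sqrt{1-2t^2}\,e_{uu'}$ for each edge $uu'$.
Set $k=1$ and $n-m=s$; graphs with at most $s$ vertices and edges in total can be solved directly.
All points are unit vectors.
Two distinct points have inner product $t$ if they are an incident vertex and edge, $t^2$ if they are adjacent edges, and $0$ otherwise.

Let $X$ consist of $a$ vertex points and $s-a$ edge points, with $\iota$ incidences between them.
Then
\[
\iota\le\min\Big\{2(s-a),\ s-a+\binom a2\Big\}.
\]
The first term is less than $q(q-1)$ if $a>q$, and the second is less than $q(q-1)$ if $a<q$.
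So $\iota\le q(q-1)$, with equality exactly when $X$ consists of the vertices and edges of a $q$-clique.
Let $\mu$ be the mean of $X$, and let $v:=1-\|\mu\|^2$ be its variance.
Expanding $\|\mu\|^2$ gives
\[
1-\frac1s-\frac{2t\iota}{s^2}-t^2\ \le\ v\ \le\ 1-\frac1s-\frac{2t\iota}{s^2}.
\]
Put $v^\star:=1-1/s-2tq(q-1)/s^2$.
A clique has $v\le v^\star$, and every other $X$ has $v\ge v^\star+t/s^2$.
In all cases $0.9\le v\le1$.

\begin{claim}
$s\,v^{z/2}-5st^2\le\min_c\cost_z(X,c)\le s\,v^{z/2}$.
\end{claim}
\begin{proof}
Jensen's inequality at $c=\mu$ gives the upper bound.
For the lower bound, write $c=\mu+y$ and $\xi_p:=\|p-\mu\|^2-v=2(\|\mu\|^2-\langle p,\mu\rangle)$.
Then $\sum_p\xi_p=0$.
Also $|\xi_p|\le2t$, because every $\langle p,\mu\rangle$ lies in $[1/s,1/s+t]$ and their average is $\|\mu\|^2$.
The Gram matrix of $X$ has norm at most $1+st\le2$, so $\sum_p\langle p-\mu,y\rangle^2\le2\|y\|^2$.
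The numbers $x_p:=\|p-c\|^2/v$ satisfy $v(x_p-1)=\xi_p-2\langle p-\mu,y\rangle+\|y\|^2$.
Therefore
\[
\sum_p(x_p-1)=\frac{s\|y\|^2}{v},\qquad\sum_p(x_p-1)^2\le\frac{s\|y\|^4+8st^2+16\|y\|^2}{v^2}.
\]
By convexity, $x^{z/2-1}\ge1+(z/2-1)(x-1)$ for $x>0$.
Multiplying by $x$ gives $x^{z/2}\ge1+\frac z2(x-1)-\frac12(x-1)^2$, which also holds at $x=0$.
Hence
\[
\frac{\cost_z(X,c)}{v^{z/2}}\ge s+\frac{\|y\|^2\,(vs-s\|y\|^2-16)-8st^2}{2v^2}.
\]
For $\|y\|\le1/2$ the parenthesis is at least $s/3$, which gives the lower bound in this ball.
On the sphere $\|y\|=1/2$ the cost exceeds $sv^{z/2}$, and so exceeds the cost at $\mu$.
Since the cost is convex, its minimum is attained inside the ball.
\end{proof}

If $G$ has a $q$-clique, then $\OPT\le s(v^\star)^{z/2}$.
The derivative of $v^{z/2}$ is at least $1/2$ on $(0,1]$, so otherwise
\[
\OPT\ge s\Big((v^\star)^{z/2}+\frac{t}{2s^2}-5t^2\Big)\ge s\,(v^\star)^{z/2}\Big(1+\frac1{80s^4}\Big).
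\]
A $(1+\eps)$-approximation with $\eps=1/(100s^4)=\Theta(q^{-8})$ distinguishes the two cases.
Since $n,d\le|G|^{O(1)}$, part (c) follows. \qed

\section{Conclusion and future work}

For fixed $\eps$, every instance of robust Euclidean $k$-median or $k$-means reduces in polynomial time to $\poly(k)$ weighted points, and can be approximated in time that is fixed-parameter tractable in $k$.
Neither statement restricts the number of outliers.
Under ETH, the exponents $1/\eps^2$ and $k/\eps^2$ are optimal up to logarithmic factors.

Three questions remain open.
First, the best exponent of $m$ lies between $\eps^{-1/8}$ and $\eps^{-1}$, and the gap is already present for $k=1$.
Second, our lower bound does not exclude one-sided coresets of size $2^{\tilde O(1/\eps^2)}\poly(k)$, in which the degree in $k$ is independent of $\eps$.
Third, our proofs use the Hilbert embedding and so do not cover $z>2$.

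\end{document}
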